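\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\d}{{\rm d}}
\renewcommand{\H}{{\cal H}}
\newcommand{\W}{{\cal W}}

\begin{document}

\title{Quantum Brownian motion and\\ the optimal form of its second law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum Brownian particle can dissipate at a negative rate and deliver work in cycles. The formulation of the second law that survives is that the total dissipated work $\Pi$ is nonnegative. We strengthen it to
$\Pi(t)\ge(\pi/12\hbar)\int_0^t(\Theta-T)^2\d s$,
where the effective temperature $\Theta$ follows from the mean heat current through a differential equation that contains no parameter of the model. The bound holds for every confining potential, damping, temperature and driving speed. For every history of the heat current it is the best bound common to all systems that can terminate the bath. The harmonic particle attains it in the regime where violations of the second law were reported. It implies a Clausius inequality stricter than the usual one, an entropy production with nonnegative rate, and a lower ceiling on the yield of work extraction cycles. The same argument shows that lowering the entropy by $|\Delta S|$ in a time $\tau$ dissipates at least $3\hbar\Delta S^2/[\pi\tau+(1+6c)\hbar/T]$ at any coupling, where $c$ bounds the final heat capacity.
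\end{abstract}

{\bf Introduction.}
A thermodynamic inequality can disagree with quantum mechanics in two ways: it can forbid too much, or too little. Nieuwenhuizen and Allahverdyan found the first kind of disagreement for a harmonic particle strongly coupled to a cold bath \cite{NA,NAlong}. The Clausius and Landauer inequalities fail when written for the particle alone. The rates of entropy production and of dissipation can be negative, and many successive cycles can yield work. They retained Thomson's formulation \cite{ANthomson}: starting from equilibrium, the total dissipated work obeys $\Pi\ge0$. Here we show that this law forbids too little, and we find its optimal replacement in terms of the heat current.

Later work restored the ordinary Clausius and Landauer inequalities by accounting for the coupling energy \cite{FO,KM,Hilt}; see \cite{TH,BDI} for reviews. Between equilibrium states these inequalities amount to $\Pi\ge0$. The known positive corrections have limitations. They need the state of the total system \cite{ELV,DL}, vanish for an infinite bath \cite{RW,TSL}, assume Markovian dynamics \cite{VS}, or are derived in linear response \cite{Chow}. At strong coupling, Rolandi and Perarnau-Llobet found an erasure cost $T\ln2+2.58\,\hbar/\tau$ for a slowly driven fermionic level, and argued on dimensional grounds that a term of order $\hbar/\tau$ is general \cite{RP}. For the baths considered here we prove this, without assuming slow driving.

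The mechanism is that one quantum channel carries only a limited entropy current at given power. For stationary flow this is Pendry's bound \cite{Pendry}, and an analogue for charge is given in \cite{Avron}. To treat arbitrary time dependence we borrow the reparametrization argument behind quantum energy inequalities \cite{Flanagan,FH}, in the thermal form of \cite{GLM}. The Riccati equation that appears below is the one by which Bianchi and Smerlak related the flux from a moving mirror to the entanglement entropy of its radiation \cite{BS}. As an inequality it is the two-dimensional quantum null energy condition \cite{Wall}, which has been used to bound entropy production in holographic quenches \cite{KMR} and the energy cost of entanglement \cite{KD}. Those results concern entropies of a field. Ours bounds the work done on an arbitrary driven system by its measured heat current, and the proof uses no entanglement entropy.

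\medskip
{\bf The Hamiltonian.}
We set $k_B=1$, and $\hbar=1$ except in the main results. The particle has $\H(t)=p^2/2m(t)+V(x,t)$, with any confining $V$. As in \cite{NA}, it is coupled, with the usual counterterm, to a harmonic bath with Drude spectrum $J(\omega)=\gamma\omega\Gamma^2/(\omega^2+\Gamma^2)$. Both $\gamma$ and $\Gamma$ are arbitrary. This bath is a string $\phi(z)$ \cite{Lamb}, tied to the particle by a spring of stiffness $K=\gamma\Gamma$:
\begin{equation}\label{ham}
\H_{\rm tot}=\hat E+\frac\gamma2\int_0^L\d z\,[\dot\phi^2+(\partial_z\phi)^2],\qquad
\hat E=\H+\frac K2(x-y)^2,\qquad y=\phi(0).
\end{equation}
The momentum density is $\gamma\dot\phi$. The end $z=L$ is clamped, and the thermodynamic limit is $L\to\infty$.

To check the equivalence, put $x=0$. The bath modes are then $\sqrt{2/\pi}\cos(\omega z-\delta)$, with $\tan\delta=\Gamma/\omega$ and mass $\gamma$. They couple to $x$ with $c_\omega=K\sqrt{2/\pi}\cos\delta$. Hence $\pi c_\omega^2/2\gamma\omega=J(\omega)$, and $\int_0^\infty\d\omega\,c_\omega^2/\gamma\omega^2=K$ reproduces the counterterm.

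The total system is in its Gibbs state at temperature $T$ for $t\le0$, and is then driven smoothly. We assume that local averages have a thermodynamic limit, and that the mean work and heat current are finite and continuous. The form of $\H$ will not be used. It may describe any quantum system, and $x$ in the spring may be any time-dependent observable of that system, so the coupling may be modulated too.

\medskip
{\bf Equilibrium state and the first law.}
Let $F_p=F_{\rm tot}-F_B$ be the free energy that the particle adds to the bath, and $S=-\partial F_p/\partial T$. We write $E(t)=\langle\hat E\rangle$, and $E^{\rm eq}_t(T)$ for its equilibrium value with the parameters frozen at time $t$. The spring contributes a divergent zero-point constant, which drops out of every result.

Multiplying the string term of (\ref{ham}) by $\lambda$ is equivalent to $L\to L/\lambda$. For $L\to\infty$, the change $\hat E\to\lambda\hat E$ therefore turns $F_p(T)$ into $\lambda F_p(T/\lambda)$. Differentiating at $\lambda=1$ gives
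\begin{equation}\label{euler}
E^{\rm eq}-\tfrac12K\langle y^2\rangle_B=F_p+TS ,
\end{equation}
where the subtracted term refers to the bath with $x=0$. At fixed $T$ it follows that $\Delta E^{\rm eq}=\Delta F_p+T\Delta S$. The excess energy of the spring is $K\partial F_p/\partial K=\Gamma\partial F_p/\partial\Gamma$. This is the energy $U_{\rm int}$ of the cloud of bath modes in \cite{NA}.

{\it Work and heat.}
The work, the dissipated work and the heat current into the system are
\begin{equation}\label{defs}
\W(t)=\int_0^t\d s\,\langle\partial_s\H_{\rm tot}\rangle,\qquad
\Pi(t)=\W(t)-[F_p(t)-F_p(0)],\qquad
\dot Q=\dot E-\dot\W .
\end{equation}
Here $\Pi$ is the energy dispersion of \cite{NA}. By energy conservation, $-\dot Q$ is the power entering the string. The heat ${\cal Q}$ of \cite{NA} leaves out the spring, so $Q={\cal Q}+\Delta U_{\rm int}$. The reversible uptake ${\cal Q}=-\Delta U_{\rm int}$ found there at $T=0$ has $Q=0$.

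\medskip
{\bf The optimal second law.}
{\it Effective temperature.}
Given the heat current, define $\Theta(t)$ by
\begin{equation}\label{theta}
\frac1{12}\frac{\d\Theta}{\d t}+\frac{\pi}{12\hbar}\,(\Theta^2-T^2)=-\dot Q(t),\qquad \Theta=T\ \ {\rm for}\ t\le0 .
\end{equation}
It is the temperature of a fictitious body of heat capacity $1/12$, which receives the released heat and passes it to the reservoir through one quantum channel. We do not assume that anything in the real system is thermal, and $\Theta$ may become negative. Our main result is that the solution of (\ref{theta}) stays finite and that, for all $t\ge0$ and $T\ge0$,
\begin{equation}\label{main}
\boxed{\ \Pi(t)\ \ge\ \Lambda(t)\equiv\frac{\pi}{12\hbar}\int_0^t\d s\,[\Theta(s)-T]^2\ }
\end{equation}
The right side is positive as soon as any heat has flowed, in either direction. The derivation has four steps.

{\it Unfolding the string.}
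Fix $t$. Label each wave element by the time $s$ at which it left $z=0$ or will arrive there:
\[
j(t-z)=\tfrac12(\dot\phi-\partial_z\phi),\qquad j(t+z)=-\tfrac12(\dot\phi+\partial_z\phi).
\]
The two branches join at the clamp, so $j$ lives on a loop of length $2L$ that is cut at $s=t$. Away from the cut, $[j(s),j(s')]=(i/2\gamma)\delta'(s-s')$. Up to a constant,
\begin{equation}\label{unfold}
\H_{\rm tot}=\hat E+\int\d s\,h(s),\qquad y=\int\d s\,j(s),\qquad
h(s)=\lim_{s'\to s}\Big[\gamma j(s)j(s')+\frac1{4\pi(s-s')^2}\Big].
\end{equation}
Waves move rigidly along the loop, so in equilibrium $\langle h\rangle$ is independent of $s$. The thermal energy $\pi T^2/6$ per unit length of string fixes its value to be $\kappa^2/12\pi$, with $\kappa=\pi T$. The driving does not affect waves that have yet to arrive, and the outgoing flux exceeds the incoming one by $-\dot Q$. In the actual state at time $t$ we thus have
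\begin{equation}\label{actual}
\langle h(s)\rangle=\frac{\kappa^2}{12\pi}-\dot Q(s)\quad(0<s<t),\qquad
\langle h(s)\rangle=\frac{\kappa^2}{12\pi}\quad{\rm otherwise}.
\end{equation}

{\it A family of comparison Hamiltonians.}
Let $g(s)>0$ be smooth, equal to 1 outside a bounded interval, and constant near $s=t$. Put $v_0=g(t)^2$ and
\begin{equation}
\H_g=v_0\hat E+\int\d s\,g^2(s)\,h(s).
\end{equation}
Its free energy can be found without solving for the particle. Define $\sigma(s)$ by $\sigma'=v_0/g^2$ and $\sigma(t)=t$, and write $j(s)=\sigma'\tilde j(\sigma)$. This map is the identity near the cut, and it preserves both the commutator and $y$. Expanding the subtraction in (\ref{unfold}) gives the standard Schwarzian law
\begin{equation}\label{schwarz}
h(s)=\sigma'^2\,\tilde h(\sigma)-\frac{\{\sigma,s\}}{24\pi},\qquad
\{\sigma,s\}\equiv\frac{\sigma'''}{\sigma'}-\frac32\frac{\sigma''^2}{\sigma'^2}=-\frac{2g''}{g}.
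\end{equation}
Hence $\H_g=v_0[\hat E+\int\d\sigma\,\tilde h]+{\rm const}$. The bracket is the original Hamiltonian, with $L$ changed by a finite amount. The Gibbs state of $\H_g$ at temperature $T$ is therefore an ordinary equilibrium state at temperature $T/v_0$. For $L\to\infty$ it has
\begin{equation}\label{ref}
\langle\hat E\rangle_g=E_t^{\rm eq}(T/v_0),\qquad
\langle h(s)\rangle_g=\frac1{12\pi}\Big(\frac{\kappa^2}{g^4}+\frac{g''}{g}\Big).
\end{equation}
Insert these in $\delta F[\H_g]=\langle\hat E\rangle_g\,\delta v_0+\int\d s\,2g\,\delta g\,\langle h\rangle_g$. Both terms are total variations, and integration from $g\equiv1$ yields
\begin{equation}\label{free}
F[\H_g]-F[\H_{\rm tot}(t)]=\int_1^{v_0}\d\lambda\,E_t^{\rm eq}(T/\lambda)
-\frac1{12\pi}\int\d s\,\big[\kappa^2(g^{-2}-1)+g'^2\big].
\end{equation}

{\it The variational inequality.}
The Gibbs variational principle states that ${\rm tr}\,\rho\H_g-TS_{vN}(\rho)\ge F[\H_g]$ for every state $\rho$. Take for $\rho$ the actual state of the total system at time $t$. It has the entropy of the initial Gibbs state, and an energy higher by $\W$. Therefore
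\[
\Pi(t)+\langle\H_g-\H_{\rm tot}(t)\rangle\ge F[\H_g]-F[\H_{\rm tot}(t)].
\]
With (\ref{actual}) and (\ref{free}) this becomes
\begin{align}\label{master}
\Pi(t)&\ge\int_0^t\d s\,(g^2-1)\,\dot Q-A[g]+\int_1^{v_0}\d\lambda\,\big[E_t^{\rm eq}(T/\lambda)-E(t)\big],\\
A[g]&=\frac1{12\pi}\int_{-\infty}^\infty\d s\,\big[g'^2+\kappa^2(g-1/g)^2\big].\nonumber
\end{align}
No second derivative remains. By approximation, (\ref{master}) thus holds for every positive continuous $g$ with $g-1$ and $g'$ square integrable. Thomson's formulation is the case $g\equiv1$.

{\it The best choice of $g$.}
Take $g=1$ for $s\ge t$, so that the last term of (\ref{master}) vanishes. With $w=\pi\Theta$, Eq.~(\ref{theta}) reads $12\pi\dot Q=\kappa^2-w^2-w'$. Suppose that $w$ exists up to $t$. Expanding the squares verifies the identity
\begin{multline}\label{square}
12\pi(g^2-1)\dot Q-g'^2-\kappa^2(g-1/g)^2\\
=(w-\kappa)^2-\Big(g'-wg+\frac\kappa g\Big)^2-\frac{\d}{\d s}\big[(g^2-1)w-2\kappa\ln g\big].
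\end{multline}
The total derivative integrates to zero over $(-\infty,t]$, because $g=1$ at both ends. The second square vanishes if $(g^2)'=2wg^2-2\kappa$, that is, for
\begin{equation}\label{gopt}
g^2(s)=e^{-2\int_s^tw}+2\kappa\int_s^t\d s'\,e^{-2\int_s^{s'}w}\ >0 .
\end{equation}
For $T>0$ and $s<0$ this gives $g^2-1\propto e^{2\kappa s}$, so the choice is allowed and (\ref{main}) follows. For $T=0$ it is constant at $s<0$. We then return it linearly to 1 over a length $R$ in the past, at a cost of order $1/R$, and let $R\to\infty$.

Finally, $w(t)=\kappa-12\pi Q(t)-\int_0^t(w^2-\kappa^2)\d s$. Since (\ref{main}) bounds $\int_0^t(w-\kappa)^2\d s$ by $12\pi\Pi(t)$, the function $w$ is bounded on finite intervals and cannot blow up. This completes the derivation.

\medskip
{\bf Consequences for the disputed formulations.}
{\it The Clausius inequality.}
Let $T>0$, and suppose that the system relaxes after the driving stops, so that $E\to E^{\rm eq}$ and $\dot Q$ is integrable. Then $\Pi=T\Delta S-Q$ by (\ref{euler}). The function $u=w-\kappa$ obeys $u'+2\kappa u=-12\pi\dot Q-u^2$. The right side is integrable by (\ref{main}), so $u$ is integrable and tends to zero. Integrating the equation gives $Q+\Lambda=-(T/6)\int u\,\d t$. Thus (\ref{main}) becomes
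\begin{equation}\label{clausius}
\Delta S\ \ge\ \frac{\pi}{6\hbar}\int_0^\infty\d t\,(T-\Theta)\ =\ \frac{Q+\Lambda(\infty)}{T}.
\end{equation}
If $\Theta>-T$ throughout, we may divide (\ref{theta}) by $T+\Theta$. The term with $\dot\Theta$ integrates to zero, and
\begin{equation}
\Delta S\ \ge\ \int\frac{\d Q}{\frac12(T+\Theta)}\ \ge\ \frac QT .
\end{equation}
The second inequality is strict unless $\dot Q\equiv0$.

As an example, let a cyclic process take a short pulse of heat $q>0$ from the bath and return $q'$ a time $\ell$ later. The usual inequality asks only for $q'\ge q$. Put $w=\psi'/\psi$, so that $\psi''=(\kappa^2-12\pi\dot Q)\psi$. With $b=6q/T$ and $b'=6q'/T$, matching at the pulses gives $\exp\int u\,\d t=(1-b)(1+b')+bb'e^{-2\kappa\ell}$. By (\ref{clausius}) this is at least 1, so
\begin{equation}
\frac1q-\frac1{q'}\ \ge\ \frac6T\big(1-e^{-2\pi T\ell/\hbar}\big).
\end{equation}
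This is a thermal version of the quantum interest known for the vacuum \cite{interest}.

{\it Entropy production.}
The rate $\dot\Pi$ has no definite sign \cite{NA}. Eq.~(\ref{main}) splits $\Pi$ into two nonnegative parts, $\Lambda$ and $\Pi-\Lambda$. The first depends only on the past heat current and never decreases. No later manipulation of the particle can recover it, since $\Pi(t')\ge\Lambda(t')\ge\Lambda(t)$ for $t'\ge t$. So $\Lambda/T$ is an entropy production whose rate is nonnegative at every coupling. A negative $\dot\Pi$ draws only on the remainder $\Pi-\Lambda$.

{\it Work extraction cycles.}
Let a preparation end at $t_1$, and let any number of cycles follow, ending at $t_2$. Their total yield is $-\W_{\rm tot}=\Pi(t_1)-\Pi(t_2)$. Hence
\begin{equation}\label{yield}
-\W_{\rm tot}\ \le\ \Pi(t_1)-\Lambda(t_2)\ \le\ \Pi(t_1)-\Lambda(t_1).
\end{equation}
The ceiling in \cite{NA} was $\Pi(t_1)$. We see that every exchange of heat lowers it for good, including the exchanges made during the cycles.

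{\it The Landauer bound in finite time.}
Let $T>0$, let the driving last a time $\tau$, and let $\Delta S$ be the difference of the equilibrium entropies. Relaxation need not be assumed. The heat current can now be eliminated. Use (\ref{master}) at $t=\tau$, with $g^2=v_0=T/\theta$ on $[0,\tau]$ and $g^2=1+(v_0-1)e^{-2\kappa\xi}$ at distance $\xi$ from this interval. Here $\theta>0$ is arbitrary. In the tails $|g'|=\kappa|g-1/g|$, and so
\[
A[g]=\frac{\pi T^2\tau}{12}\,\frac{(v_0-1)^2}{v_0}+\frac T6\,(v_0-1-\ln v_0).
\]
Eqs.~(\ref{euler}) and (\ref{defs}) give $Q(\tau)-E(\tau)=T\Delta S-\Pi-E^{\rm eq}_\tau(T)$. Eq.~(\ref{master}) then reads
\[
v_0\Pi\ge(v_0-1)T\Delta S-A[g]+\int_1^{v_0}\d\lambda\,[E^{\rm eq}_\tau(T/\lambda)-E^{\rm eq}_\tau(T)].
\]
Let $C=\partial E^{\rm eq}_\tau/\partial T$ be the final heat capacity of particle plus spring. Divide by $v_0$, substitute $T'=T/\lambda$ and integrate by parts. For every $\theta>0$,
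\begin{equation}\label{finite}
\Pi\ \ge\ (T-\theta)\Delta S-\int_T^\theta\d T'\Big(\frac\theta{T'}-1\Big)\Big[C(T')+\frac16+\frac{\pi T'\tau}{6\hbar}\Big].
\end{equation}
Within a time $\tau$, the infinite bath is thus of no more use than a finite body of heat capacity $\frac16+\pi T\tau/6\hbar$.

Suppose that $\Delta S<0$, and that $C(T')\le c$ for $T'\ge T$, with $c\ge0$. For $\theta>T$ the integral is at most $\frac12(\theta-T)^2[(c+\frac16)/T+\pi\tau/6\hbar]$. Maximizing over $\theta$ gives
\begin{equation}\label{landauer}
\boxed{\ \Pi\ \ge\ \frac{3\hbar\,\Delta S^2}{\pi\tau+(1+6c)\hbar/T}\ }
\end{equation}
for every $\tau$, coupling and protocol. When a bit is erased, $\Delta S=-\ln2$, and the heat released after relaxation is $T\ln2+\Pi$. For large $\tau$ the right side of (\ref{landauer}) is then $0.459\,\hbar/\tau$. This limit has the form found in \cite{TSL} for a finite waveguide. The length of the bath, which makes that correction vanish in the thermodynamic limit, is here replaced by the duration of the process.

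\medskip
{\bf The bounds are attained.}
{\it An arbitrary history of the heat current.}
Let $T>0$. Prescribe any smooth $\dot Q$ up to a time $t_1$, vanishing for $t\le0$, for which $\Theta$ stays finite. We construct a termination of the string that produces this current and whose total dissipation is arbitrarily close to $\Lambda(t_1)$.

Continue $\Theta$ smoothly back to $T$ within a time $\epsilon$. This defines the later current through (\ref{theta}) and adds ${\cal O}(\epsilon)$ to $\Lambda$. Take $g$ from (\ref{gopt}) with $t=t_1+\epsilon$, and $g=1$ afterwards. Define $r(s)$ by $r'=1/g^2$. The delay $D(s)=s-r(s)$ is bounded, and we make it positive by the choice of integration constant.

Now prolong the string to $z<0$ and end it on a moving clamp, which is at $z=-D(s)/2$ at time $[s+r(s)]/2$. The clamp is at rest in the far past and future, and its speed $|1-r'|/(1+r')$ is below that of the waves. A wave that enters at time $r(s)$ leaves at time $s$. The Schwarzian law gives the outgoing flux \cite{FD}
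\[
\frac{\kappa^2r'^2}{12\pi}-\frac{\{r,s\}}{24\pi}
=\frac1{12\pi}\Big(\frac{\kappa^2}{g^4}+\frac{g''}g\Big)=\frac{w'+w^2}{12\pi}=\frac{\kappa^2}{12\pi}-\dot Q ,
\]
where we used $w=g'/g+\kappa/g^2$. The prescribed current is reproduced. The added piece of string has equilibrium entropy $\kappa D/6$, and $\int(w-\kappa)\d s=-\kappa\Delta D$. Therefore (\ref{clausius}) is an equality, and $\Pi(\infty)=\Lambda(t_1)+{\cal O}(\epsilon)$.

Hence $\Lambda(t_1)$ is the largest loss that can be inferred from the heat current up to $t_1$ without knowing what terminates the string.

{\it The harmonic particle.}
Take $V=\frac12a[1-\alpha(t)]x^2$ with small $\alpha$, as in \cite{NA}, and $T>0$. We compute $\Pi$ and $\Lambda$ separately, which also gives an independent check of (\ref{main}). At $z=0$ the waves satisfy $K(x-y)=\gamma(j_{\rm out}+j_{\rm in})$ and $\dot y=j_{\rm out}-j_{\rm in}$. For time dependence $e^{-i\omega t}$, define
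\begin{equation}
G(\omega)=\frac{\Gamma}{(\Gamma-i\omega)(a-m\omega^2)-i\gamma\Gamma\omega}.
\end{equation}
The susceptibility of $x$ is $\chi=(1-i\omega/\Gamma)G$, with ${\rm Im}\,\chi=\gamma\omega|G|^2$. At $\alpha=0$ one has $x=-2\gamma G(-\omega)j_{\rm out}$, and $j_{\rm out}$ has the symmetrized spectrum $(\omega/4\gamma)\coth(\omega/2T)$. The force $f=a\alpha x$ adds $\delta j_{\rm out}=-i\omega Gf$.

Write $\omega'=\Omega-\omega$ and $Y=G(\omega)G(\omega')$. Let a bar denote the average over $\omega$ with the positive, normalized weight
\[
\frac{3\omega\omega'\,[\coth(\omega/2T)+\coth(\omega'/2T)]}{\Omega(\Omega^2+4\kappa^2)} .
\]
To first order, $\dot Q=-\gamma\langle j_{\rm out}\delta j_{\rm out}+\delta j_{\rm out}j_{\rm out}\rangle$, with Fourier transform
\begin{equation}\label{Qlin}
\dot Q_\Omega=\frac{\gamma a}{12\pi}(\Omega^2+4\kappa^2)\,\overline{Y}\,\dot\alpha_\Omega .
\end{equation}
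Linearizing (\ref{theta}) gives $u_\Omega=-12\pi\dot Q_\Omega/(2\kappa-i\Omega)$, and so $\Lambda$. The dissipation is $\int(\d\Omega/2\pi)\,|\dot\alpha_\Omega|^2\,{\rm Im}\,\chi_2/\Omega$, where $\chi_2$ is the susceptibility of $\frac12ax^2$. By Wick's theorem,
\[
{\rm Im}\,\chi_2(\Omega)=\frac{a^2}{4\pi}\int\d\omega\,{\rm Im}\,\chi(\omega)\,{\rm Im}\,\chi(\omega')\,[\coth(\omega/2T)+\coth(\omega'/2T)].
\]
To order $\alpha^2$ we thus obtain
\begin{equation}\label{both}
\left\{\begin{matrix}\Pi(\infty)\\[2pt] \Lambda(\infty)\end{matrix}\right\}
=\frac{\gamma^2a^2}{12\pi}\int\frac{\d\Omega}{2\pi}\,(\Omega^2+4\kappa^2)\,|\dot\alpha_\Omega|^2
\left\{\begin{matrix}\overline{|Y|^2}\\[2pt] |\overline Y|^2\end{matrix}\right\}.
\end{equation}
The difference is a variance, so it is nonnegative, as (\ref{main}) requires.

When $T$ and the driving frequencies are small compared with the poles of $G$, which at strong damping means small compared with $a/\gamma$, both averages tend to $1/a^4$. Then
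\begin{equation}\label{slow}
\Pi\simeq\Lambda\simeq\frac{\hbar\gamma^2}{12\pi a^2}\int\d t\,\Big[\Big(\frac{2\pi T}\hbar\Big)^2\dot\alpha^2+\ddot\alpha^2\Big].
\end{equation}
This is the regime of the work extraction cycles of \cite{NA}, and (\ref{slow}) is the time integral of the dispersion rate found there. To leading order, those processes dissipate the least that their heat current allows.

For a linear ramp of height $\alpha_1$ and long duration $\tau$, Eq.~(\ref{Qlin}) at $\Omega=0$ gives $\Delta S=\frac\pi3\gamma aT\alpha_1\overline Y$. Eq.~(\ref{both}) then gives $\tau\Pi\to(3/\pi)\Delta S^2\,\overline{Y^2}/\overline Y^2$. The last ratio tends to 1 as $T\to0$, so the coefficient $3/\pi$ in (\ref{landauer}) cannot be raised.

For a harmonic final potential one may take $c=3/2$ in (\ref{landauer}). Indeed, $F_p$ has the mode density $\pi^{-1}\partial_\omega\arg\chi$ \cite{FLO}, and the term $\frac12K\langle y^2\rangle_B$ in (\ref{euler}) adds $\Gamma/\pi(\omega^2+\Gamma^2)$. The sum is $\pi^{-1}\partial_\omega\arg G$. Since $G$ has three poles in the lower half plane and no zeros, this density is positive and has weight $3/2$ on $\omega>0$. Each mode contributes at most 1 to $C$.

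\medskip
{\bf Feasibility.}
In an electrical realization the particle is the charge in an $LC$ circuit, which may be nonlinear. The string is a transmission line of impedance $\gamma$, and the spring is a capacitor $1/K$ across its end. Then $-\dot Q(t)$ is the mean excess power sent down the line, so $\Lambda$ can be obtained without knowing the circuit or reconstructing any state. At $T=10$~mK one has $\hbar/T\approx0.76$~ns. If a linear circuit has its entropy lowered by $\ln2$ in $\tau=5\hbar/T$, Eq.~(\ref{landauer}) demands about 8\% more heat than $T\ln2$, whatever the damping.

\medskip
{\bf What is left of the conflict?}
The effects found in \cite{NA} are real. The energy and von Neumann entropy of the bare particle do not obey the Clausius inequality, and $\dot\Pi$ can be negative. Yet the same model, with any potential, obeys the law (\ref{main}), which is stricter than that of ordinary thermodynamics and whose right side grows monotonically. For a slowly varying, weak heat current it reduces to $\dot\Lambda=3\hbar\dot Q^2/\pi T^2$, so the additional restriction disappears in the classical limit.

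Our results concern mean values and an equilibrium initial state. They cover the Drude bath and any finite network of oscillators placed between it and the particle, since the network can be counted in $\hat E$. For $n$ strings, $A[g]$ is multiplied by $n$, so one replaces $\dot Q$ by $\dot Q/n$ in (\ref{theta}) and multiplies $\Lambda$ by $n$. We have not treated general spectral densities. Equality for an arbitrary heat current was shown with a moving clamp, and for the Brownian particle itself only under weak, slow driving at low $T$. We do not know whether a two-state memory can reach the coefficient $0.459$.

\begin{thebibliography}{99}\small
\bibitem{NA} Th.M. Nieuwenhuizen and A.E. Allahverdyan, {\it Quantum Brownian motion and its conflict with the second law}, cond-mat/0208564.
\bibitem{NAlong} Th.M. Nieuwenhuizen and A.E. Allahverdyan, Phys. Rev. E {\bf 66}, 036102 (2002); cond-mat/0011389.
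\bibitem{ANthomson} A.E. Allahverdyan and Th.M. Nieuwenhuizen, Physica A {\bf 305}, 542 (2002).
\bibitem{FO} G.W. Ford and R.F. O'Connell, Phys. Rev. Lett. {\bf 96}, 020402 (2006).
\bibitem{KM} I. Kim and G. Mahler, arXiv:0712.0478.
\bibitem{Hilt} S. Hilt, S. Shabbir, J. Anders and E. Lutz, Phys. Rev. E {\bf 83}, 030102 (2011).
\bibitem{TH} P. Talkner and P. H\"anggi, Rev. Mod. Phys. {\bf 92}, 041002 (2020).
\bibitem{BDI} M.V.S. Bonan\c{c}a, S. Deffner and G.-L. Ingold, arXiv:2604.26524.
\bibitem{ELV} M. Esposito, K. Lindenberg and C. Van den Broeck, New J. Phys. {\bf 12}, 013013 (2010).
\bibitem{DL} S. Deffner and E. Lutz, Phys. Rev. Lett. {\bf 105}, 170402 (2010).
\bibitem{RW} D. Reeb and M.M. Wolf, New J. Phys. {\bf 16}, 103011 (2014).
\bibitem{TSL} A.M. Timpanaro, J.P. Santos and G.T. Landi, Phys. Rev. Lett. {\bf 124}, 240601 (2020).
\bibitem{VS} T. Van Vu and K. Saito, Phys. Rev. Lett. {\bf 128}, 010602 (2022).
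\bibitem{Chow} D. Chowdhury, arXiv:2602.04953.
\bibitem{RP} A. Rolandi and M. Perarnau-Llobet, Quantum {\bf 7}, 1161 (2023).
\bibitem{Pendry} J.B. Pendry, J. Phys. A {\bf 16}, 2161 (1983).
\bibitem{Avron} J.E. Avron, A. Elgart, G.M. Graf and L. Sadun, Phys. Rev. Lett. {\bf 87}, 236601 (2001).
\bibitem{Flanagan} \'E.\'E. Flanagan, Phys. Rev. D {\bf 56}, 4922 (1997).
\bibitem{FH} C.J. Fewster and S. Hollands, Rev. Math. Phys. {\bf 17}, 577 (2005).
\bibitem{GLM} K. Gaw\c{e}dzki, E. Langmann and P. Moosavi, J. Stat. Phys. {\bf 172}, 353 (2018).
\bibitem{BS} E. Bianchi and M. Smerlak, Phys. Rev. D {\bf 90}, 041904 (2014).
\bibitem{Wall} A.C. Wall, Phys. Rev. D {\bf 85}, 024015 (2012).
\bibitem{KMR} T. Kibe, A. Mukhopadhyay and P. Roy, arXiv:2412.13256.
\bibitem{KD} S. Karmoudi and M. Daoud, arXiv:2610.03576.
\bibitem{Lamb} H. Lamb, Proc. London Math. Soc. {\bf 32}, 208 (1900); G.W. Ford, J.T. Lewis and R.F. O'Connell, Phys. Rev. A {\bf 37}, 4419 (1988).
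\bibitem{interest} L.H. Ford and T.A. Roman, Phys. Rev. D {\bf 60}, 104018 (1999); C.J. Fewster and E. Teo, Phys. Rev. D {\bf 61}, 084012 (2000).
\bibitem{FD} S.A. Fulling and P.C.W. Davies, Proc. R. Soc. Lond. A {\bf 348}, 393 (1976).
\bibitem{FLO} G.W. Ford, J.T. Lewis and R.F. O'Connell, Phys. Rev. Lett. {\bf 55}, 2273 (1985).
\end{thebibliography}

\end{document}
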